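\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:obstructions}}
\newtheorem*{introC}{Theorem \ref{thm:real}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\1}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
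\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\ii}{\mathbf i}
\newcommand{\Mext}{\mathcal Mext}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\id}{\mathrm{id}}

\title{On the Mext groups of super-vector spaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic other than $2$, the forms of $\sVec$ are indexed by $2$-torsion Brauer classes. For every such field and every form, we determine the group of minimal nondegenerate extensions. It is the direct sum of a cyclic group of order dividing $16$, a group of square classes, and a quotient of the $2$-torsion of the Brauer group. Kitaev's $\ZZ/16\ZZ$ and Sanford's two Klein-four groups are special cases. In characteristic zero we extend the classification to all slightly degenerate braided fusion categories. Over $\RR$, such a category always has exactly four extensions if its fermion is real. If the fermion is quaternionic, the complete obstruction group is $\ZZ/8\ZZ$.
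\end{abstract}

\maketitle

A braided fusion category may contain transparent objects, which no double braiding can detect. A minimal nondegenerate extension (MNE) adds just enough new objects to detect them. In physical terms, this is the process of gauging a symmetry. Lan, Kong, and Wen \cite{LKW} showed that the MNEs of a symmetric fusion category $\E$ form an abelian group $\Mext(\E)$. The basic example is Kitaev's 16-fold way \cite{Kit}, which says that $\Mext(\sVec_\CC)\cong\ZZ/16\ZZ$.

Sanford \cite{San} recently took up this problem over $\RR$, where $\sVec_\CC$ has the two forms $\sVec_\RR$ and $\sVec_\HH$. By listing the real nondegenerate categories of dimension $4$, he proved that
\[\Mext(\sVec_\RR)\cong\Mext(\sVec_\HH)\cong(\ZZ/2\ZZ)^2\,.\]

Here we solve the problem over any field $\KK$ in which a fermion makes sense, that is, whenever $-1\neq1$. Write $H^n$ for the Galois cohomology of $\KK$ with coefficients in $\ZZ/2\ZZ$, so that $H^1=\KK^\times/\KK^{\times2}$ and $H^2=\Br(\KK)[2]$. There is one form $\sVec_\KK^\delta$ for each $\delta\in H^2$, where $\delta$ is the class of the endomorphism algebra of the odd simple object. The answer involves the shifted class
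\[\kappa:=\delta+(-1,-1)\in H^2\,,\]
where $(-1,-1)$ denotes Hamilton's quaternions over $\KK$.

\begin{introA}
Let $\KK$ be a field of characteristic $\neq2$, and let $\delta\in\Br(\KK)[2]$. Put $n=|\mu_{16}(\KK)|$ if $\delta=0$, and $n=|\mu_8(\KK)|$ if $\delta\neq0$. Then
\[\Mext(\sVec_\KK^\delta)\;\cong\;\ZZ/n\ZZ\;\oplus\;\{a\in\KK^\times/\KK^{\times2}:\kappa\cup a=0\}\;\oplus\;\Br(\KK)[2]/\langle\delta\rangle\,.\]
\end{introA}

The first summand records which of Kitaev's categories appears over the separable closure. The second records how the Galois group permutes the new simple objects, and the third records their division algebras. Some special cases are shown below. In the table, $F$ is a finite extension of $\QQ_p$.
\begin{equation}\label{eqn:table}
\begin{array}{c|c|c|c|c}
\KK&\delta&n&\text{second summand}&\text{third summand}\\\hline
\text{separably closed}&0&16&0&0\\
\RR&0&2&0&\ZZ/2\ZZ\\
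\RR&\HH&2&\ZZ/2\ZZ&0\\
\mathbb F_q&0&\gcd(16,q-1)&\ZZ/2\ZZ&0\\
F&0&|\mu_{16}(F)|&F^\times/F^{\times2}&\ZZ/2\ZZ\\
F&\neq0&|\mu_{8}(F)|&F^\times/F^{\times2}&0\\
\QQ&0&2&\QQ_{>0}/\QQ^{\times2}&\Br(\QQ)[2]
\end{array}
\end{equation}
The two real rows are the main theorems of \cite{San}. They show that the two Klein-four groups come from different summands.

We can also drop the assumption that the category being extended is symmetric. A braided fusion category $\B$ is \emph{slightly degenerate} if its subcategory of transparent objects, the M\"uger center, is a form of $\sVec$. Over $\CC$, Johnson-Freyd and Reutter \cite{JFR} proved that every such $\B$ has an MNE, and hence has exactly sixteen. Over other fields the statement becomes the following.

\begin{introB}
Let $\KK$ have characteristic zero, and let $\B$ have M\"uger center $\sVec_\KK^\delta$. Put $D=\langle\delta\rangle$ if $|\mu_{16}(\KK)|=16$, and $D=0$ otherwise. There are invariants
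\[o_1(\B)\in H^1\big(\KK;\Mext(\sVec_{\Kb})\big),\qquad o_2(\B)\in H^2/D,\qquad o_3(\B)\in H^3/(\kappa\cup H^1),\]
each defined and additive where the previous ones vanish. The category $\B$ has an MNE if and only if all three vanish. In that case $\Mext(\B)$ is a torsor over the group of Theorem \ref{thm:main}.
\end{introB}

This gives a local-global principle over $\QQ$ (Corollary \ref{cor:hasse}). Over $\RR$ we determine exactly which obstructions occur, with no unitary or pivotal hypothesis.

\begin{introC}
Let $\B$ be a slightly degenerate braided fusion category over $\RR$.
\begin{enumerate}
\item If its M\"uger center is $\sVec_\RR$, then $\B$ has exactly four MNEs.
\item For M\"uger center $\sVec_\HH$, there is an additive invariant $\nu(\B)\in\ZZ/8\ZZ$ that takes all eight values. The category $\B$ has exactly four MNEs if $\nu(\B)=0$, and none otherwise.
\end{enumerate}
\end{introC}

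As in \cite{San}, our main tool is the descent theory of Etingof and Gelaki \cite{EG}. Several other ideas come from the study of finite symmetry groups of complex categories. In that setting, the layered obstructions to lifting a symmetry to an MNE were developed by Galindo and Venegas-Ram\'irez \cite{GV}, Aasen, Bonderson, and Knapp \cite{ABK}, and Bulmash and Barkeshli \cite{BB}; see also \cite[Section 3]{JF}. Our classes $o_i$ are their Galois versions, and Theorem \ref{thm:main} is what identifies their exact indeterminacy. Likewise, Equation (\ref{eqn:z}) is a Galois version of an equation familiar from invertible fermionic phases \cite{WG,ABK,BCHM}.

Theorem \ref{thm:real} agrees with the physical prediction that time-reversal anomalies are classified by $\Omega_4^{\mathrm{Pin}^-}=0$ and $\Omega_4^{\mathrm{Pin}^+}\cong\ZZ/16\ZZ$ \cite{KTTW}, with the class of order two being bosonic. Our generator of $\ZZ/8\ZZ$ is the theory $SO(3)_3$ of Fidkowski, Chen, and Vishwanath \cite{FCV}, and examples of each of the three obstructions were computed in \cite{BB}.

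\section{Some facts about extensions over \texorpdfstring{$\KK$}{K}}

\subsection{Basics}

Throughout, $\KK$ has characteristic $\neq2$, $\Kb$ is a separable closure, $\Gamma=\Gal(\Kb/\KK)$, and $\ii\in\Kb$ is a square root of $-1$. Let $\epsilon\in H^1$ be the class of $-1$, so that $\sigma(\ii)=(-1)^{\epsilon(\sigma)}\ii$ and $\kappa=\delta+\epsilon\cup\epsilon$. We use two facts from Galois cohomology (see \cite{GS}). The first is that quaternion algebras $(x,-x)$ are split, which says that
\begin{equation}\label{eqn:steinberg}
a\cup a=\epsilon\cup a\quad\text{for all }a\in H^1\,.
\end{equation}
The second is Merkurjev's theorem that quaternion algebras generate $\Br(\KK)[2]$.

Our fusion categories have $\End(\1)=\KK$ and separable endomorphism algebras. (The second condition is automatic when $\KK$ is perfect.) The extension of scalars $\overline\C$ is then a split fusion category over $\Kb$.

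Let $\E$ be a form of $\sVec$, and let $f\in\overline\E$ be the odd line, so that its braiding is $c_{f,f}=-1$. The letter $\B$ denotes a braided fusion category whose M\"uger center has been identified with $\E$. In positive characteristic we only consider $\B=\E$.

\begin{definition}
An MNE of $\B$ is a full braided embedding of $\B$ into a nondegenerate braided fusion category $\M$ in which the centralizer of $\B$ is $\E$. The set of MNEs, up to braided equivalences compatible with the embeddings, is $\Mext(\B)$.
\end{definition}

Any braided fusion category $\M$ containing $\E$ is graded, $\M=\M_0\oplus\M_1$, by the sign of the double braiding with $f$. From now on, \emph{even} and \emph{odd} refer to this grading, so $f$ itself is even. An embedding $\B\subset\M$ is an MNE exactly when $\M_0=\B$ and $\M_1\neq0$. This is immediate for $\B=\E$, and in general it follows from the double centralizer theorem \cite{DGNO}.

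The \emph{canonical algebra} $A\in\E\boxtimes\E$ is the image of $\1$ under the right adjoint of $\otimes$. Fix an isomorphism $m:f\otimes f\to\1$. We identify $\overline A$ with $\1\oplus g$, where $g=f\boxtimes f$, in such a way that the counit $\otimes(\overline A)\to\1$ is $m$ on the second summand. The counit is an algebra map, and the tensorator of $\otimes$ on $(g,g)$ is $c_{f,f}$. Therefore
\begin{equation}\label{eqn:mult}
\text{the multiplication $g\otimes g\to\1$ is }-m\boxtimes m\,.
\end{equation}
The symmetry of $\E$ identifies $A$ with its image under the transposition of the two factors. Since $m\circ c_{f,f}=-m$,
\begin{equation}\label{eqn:swap}
\text{the transposition acts on $g\subset\overline A$ by }-1\,.
\end{equation}

If $\M$ and $\N$ are MNEs of $\B$ and $\D$, their product \cite{LKW} is the category of local $A$-modules
\[\M\boxdot\N:=(\M_0\boxtimes\N_0\;\oplus\;\M_1\boxtimes\N_1)_A\,.\]
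It is an MNE of $\B\boxtimes_\E\D:=(\B\boxtimes\D)_A$, and ``additive'' always refers to the operation $\boxtimes_\E$. An $r$-fold product, however it is bracketed, is the category of local modules over the canonical algebra of $\E^{\boxtimes r}$. Thus $\boxdot$ is associative and commutative, and permutations of the factors act on iterated products.

The unit is $\Z(\E)$. Indeed, let $e\in\Z(\E)$ be the object $\1$ with the half-braiding that is $-1$ on $f$. Then $X\mapsto(X\boxtimes e^{|X|})\otimes A$ is a braided equivalence $\M\to\M\boxdot\Z(\E)$, where $|X|$ is the parity of $X$. So $\Mext(\E)$ is a commutative monoid that acts on $\Mext(\B)$. Our computation will show that it is a group.

\subsection{Galois descent}

By \cite{EG}, a braided $\KK$-form of a category over $\Kb$ is the same thing as a \emph{descent datum}. This consists of $\sigma$-semilinear braided autoequivalences $S_\sigma$ for $\sigma\in\Gamma$, and monoidal isomorphisms $\mu_{\sigma,\tau}:S_\sigma S_\tau\to S_{\sigma\tau}$, such that
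\begin{equation}\label{eqn:descent}
\mu_{\sigma\tau,\rho}\circ(\mu_{\sigma,\tau}S_\rho)=\mu_{\sigma,\tau\rho}\circ(S_\sigma\mu_{\tau,\rho})\,.
\end{equation}
Such data are always taken to come from a finite Galois extension, and all cochains are continuous.

If $\Gamma$ fixes the isomorphism class of a simple object $X$, then comparing isomorphisms $S_\sigma X\to X$ with $\mu$ gives a class $\beta(X)\in H^2(\Gamma;\Kb^\times)=\Br(\KK)$. It vanishes exactly when $X$ is defined over $\KK$. When $X\otimes Y$ is simple, we have $\beta(X\otimes Y)=\beta(X)+\beta(Y)$.

\begin{example}\label{eg:forms}
Every scalar in $\Kb$ is a square. Hence a $\sigma$-semilinear braided autoequivalence of $\sVec_{\Kb}$ is isomorphic to the functor $T_\sigma$ that applies $\sigma$ to coefficients. A descent datum is then given by $\mu_{\sigma,\tau}(f)=(-1)^{\delta(\sigma,\tau)}$ for a $2$-cocycle $\delta$. This defines $\sVec_\KK^\delta$, and shows that the forms of $\sVec$ are classified by $\delta=\beta(f)\in H^2$.
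\end{example}

From now on $\E=\sVec_\KK^\delta$, and we fix a cocycle representing $\delta$.

\begin{definition}
Let $\M$ be an MNE of $\overline\B$, and let $T$ be a semilinear braided autoequivalence of $\overline\B$. A \emph{lift} of $T$ is a semilinear braided autoequivalence $S$ of $\M$, together with a monoidal isomorphism $S|_{\overline\B}\cong T$. Isomorphisms of lifts are monoidal isomorphisms that respect these identifications.
\end{definition}

By transport of structure, we may assume that a lift equals $T$ on $\overline\B$. An automorphism of a lift acts on odd simple objects by scalars $t_X$ with $t_Xt_Y=1$ for all $X,Y$. It is therefore either the identity or the grading sign
\[\chi_X:=(-1)^{|X|}\,.\]

Let $(T_\sigma)$ be the descent datum of $\B$. Through this datum, a composite of lifts of $T_\sigma$ and $T_\tau$ is a lift of $T_{\sigma\tau}$. An MNE of $\B$ over $\KK$ is thus an MNE of $\overline\B$, with lifts $S_\sigma$ of $T_\sigma$, and isomorphisms of lifts $\mu_{\sigma,\tau}$ that satisfy (\ref{eqn:descent}).

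\section{Classification of forms of the toric code}\label{sec:toric}

We begin by recalling Kitaev's categories, in a way that is valid in every characteristic $\neq2$. Let $\C$ be an MNE of $\E$. If $X,Y\in\overline\C$ are odd simple objects, then $X^*\otimes Y$ contains $\1$ or $f$, so $Y$ is $X$ or $X\otimes f$. This leaves two cases.

In the \emph{pointed} case there are two odd simple objects $v$ and $v\otimes f$, both invertible. They have the same self-braiding $\lambda(\C)$, because $c_{f,f}$ and the double braiding of $v$ with $f$ are both $-1$. We have $\lambda^4=1$ if $v\otimes v\cong\1$, and $\lambda^4=-1$ if $v\otimes v\cong f$. Pointed braided categories are classified by their quadratic forms (see \cite{DGNO}), so $\lambda$ determines the extension $\overline\C$. Since $\Gamma$ permutes the odd simple objects, $\lambda\in\mu_8(\KK)$. The odd simple objects in a product of pointed extensions are free modules on objects $v\boxtimes w$, so $\lambda$ is multiplicative.

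In the \emph{Ising} case there is one odd simple object $X$, and $X\otimes X\cong\1\oplus f$. The braiding $c_{X,X}$ acts on these summands by $\zeta$ and $\zeta^{-3}$, where $\zeta$ is a primitive $16$th root of unity. Each such $\zeta$ occurs, with structure constants in $\ZZ[\frac12,\zeta]$. This is the solution of the pentagon and hexagon equations in \cite{TY,Sie} and \cite[Appendix B]{DGNO}, which only requires $2$ to be invertible.

The rest of this section treats the pointed case with $\lambda=1$, where $\overline\C$ is the toric code $\TC$. We use the model with simple objects $u=(u_1,u_2)\in(\ZZ/2\ZZ)^2$, trivial associator, and braiding
\[c(u,v)=(-1)^{(u_1+u_2)v_1}\,.\]
Here $f=(1,0)$, and the parity of $u$ is $u_2$. Whenever an element of $\ZZ/2\ZZ$ appears in an exponent of $\ii$, it is read as the integer $0$ or $1$.

Define a monoidal autoequivalence $\Upsilon$, with tensorator $J$, by
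\[\Upsilon(u)=(u_1+u_2,u_2)\,,\qquad J(u,v)=(-1)^{u_1v_2}\,.\]
It is the identity on $\overline\E$, and it commutes with the coefficientwise Galois action $T_\sigma$. It is braided, because
\begin{equation}\label{eqn:braided}
c(\Upsilon u,\Upsilon v)=c(v,u)=c(u,v)J(u,v)J(v,u)\,.
\end{equation}
The functor $\Upsilon^2$ fixes all objects, and its tensorator is
\begin{equation}\label{eqn:square}
J(u,v)J(\Upsilon u,\Upsilon v)=(-1)^{u_2v_2}\,.
\end{equation}
Thus $\eta_u:=\ii^{u_2}$ is a monoidal isomorphism $\Upsilon^2\to\id$. This appearance of $\ii$ is the reason that $\delta$ gets shifted to $\kappa$.

For a homomorphism $a:\Gamma\to\ZZ/2\ZZ$ and a $\ZZ/2\ZZ$-valued $2$-cochain $b$, put
\begin{equation}\label{eqn:datum}
S_\sigma=T_\sigma\Upsilon^{a(\sigma)}\,,\qquad
\mu_{\sigma,\tau}(u)=(-1)^{\delta(\sigma,\tau)u_1+b(\sigma,\tau)u_2}\;\ii^{a(\sigma)a(\tau)u_2}\,.
\end{equation}

\begin{proposition}\label{prop:toric}\leavevmode
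\begin{enumerate}
\item For the data (\ref{eqn:datum}), the two sides of (\ref{eqn:descent}) differ by $\chi^{z(\sigma,\tau,\rho)}$, where
\begin{equation}\label{eqn:z}
z=db+\delta\cup a+\epsilon\cup a\cup a\,.
\end{equation}
The class of $z$ is $\kappa\cup a$.
\item When $z=0$ we obtain an MNE $\TC(a,b)$ of $\E$, and every MNE with $\lambda=1$ arises in this way.
\item The class of $\TC(a,b)$ does not change when a coboundary is added to $b$. Moreover, $\TC(0,b)\simeq\TC(0,b+\delta)$ as MNEs.
\item $\TC(a,b)^{rev}\simeq\TC(a,b)$ as MNEs.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The component of $\mu_{\sigma,\tau}S_\rho$ at $u$ is
\[\mu_{\sigma,\tau}(\Upsilon^{a(\rho)}u)=(-1)^{\delta(\sigma,\tau)a(\rho)u_2}\mu_{\sigma,\tau}(u)\,,\]
and the component of $S_\sigma\mu_{\tau,\rho}$ is
\[\sigma\big(\mu_{\tau,\rho}(u)\big)=(-1)^{\epsilon(\sigma)a(\tau)a(\rho)u_2}\mu_{\tau,\rho}(u)\,.\]
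Apart from these two signs, the ratio of the two sides is the untwisted coboundary of $\mu(u)$. Now $\delta$ is a cocycle, and $a(\sigma)a(\tau)=\frac12(a(\sigma)+a(\tau)-a(\sigma\tau))$ is an integral cocycle, so this coboundary is $(-1)^{db\cdot u_2}$. This proves (\ref{eqn:z}), and the class of $z$ follows from (\ref{eqn:steinberg}).

(2) Symmetric $2$-cocycles on $(\ZZ/2\ZZ)^2$ with values in $\Kb^\times$ are coboundaries. Hence a linear braided autoequivalence of $\TC$ is determined by its effect on objects, and is isomorphic to $\id$ or $\Upsilon$. The two ways of identifying its restriction to $\overline\E$ with the identity give isomorphic lifts, by means of the character $(-1)^{u_1}$. So $T_\sigma$ has exactly two lifts up to isomorphism, namely $T_\sigma$ and $T_\sigma\Upsilon$. In a descent datum, the choice between them must be a homomorphism $a$. Formula (\ref{eqn:datum}) gives isomorphisms of lifts, and the freedom to multiply them by $\chi$ is the choice of $b$.

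(3) Transport of structure along the automorphisms $\chi^{h(\sigma)}$ of $S_\sigma$ adds $dh$ to $b$. When $a=0$, conjugation by $\Upsilon$ replaces $\mu(u)$ by $\mu(\Upsilon u)$, which adds $\delta$ to $b$.

(4) Let $R$ be the identity functor with tensorator $J$. By (\ref{eqn:braided}) it is a braided equivalence $\TC^{rev}\to\TC$. It is the identity on $\overline\E$, and it commutes with each $T_\sigma$. By (\ref{eqn:square}), the tensorator of $R\Upsilon R^{-1}$ is $(-1)^{u_2v_2}J(u,v)$, so the scalars $\eta_u$ give an isomorphism $R\Upsilon R^{-1}\to\Upsilon$. Transport the descent datum along $R$, and then along the isomorphisms $\eta^{a(\sigma)}$. This returns the functors $S_\sigma$, and multiplies $\mu_{\sigma,\tau}$ on odd objects by
\[\frac{\ii^{a(\sigma\tau)}}{\ii^{a(\sigma)}\,\sigma(\ii^{a(\tau)})}=(-1)^{a(\sigma)a(\tau)+\epsilon(\sigma)a(\tau)}\,.\]
Thus $b$ changes by $a\cup a+\epsilon\cup a$, which is a coboundary by (\ref{eqn:steinberg}).
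\end{proof}

\section{Classification of Mext groups over \texorpdfstring{$\KK$}{K}}

Let $M_{ptd}\subset\Mext(\E)$ be the submonoid of pointed extensions, and let $M_{\TC}\subset M_{ptd}$ be the kernel of $\lambda$.

\begin{proposition}\label{prop:kernel}
The monoid $M_{\TC}$ is a group of exponent at most $2$, and there is a split exact sequence
\[0\to H^2/\langle\delta\rangle\to M_{\TC}\to\{a\in H^1:\kappa\cup a=0\}\to0\,.\]
\end{proposition}

\begin{proof}
The character $a$ is an invariant of $\TC(a,b)$, since $\sigma$ sends each odd simple object $v$ to $v\otimes f^{a(\sigma)}$. Applying this to the free module on $v\boxtimes w$ shows that $a$ is additive under $\boxdot$. By Proposition \ref{prop:toric}(1) and (2), its values are exactly the solutions of $\kappa\cup a=0$.

When $a=0$, the cochain $b$ is an arbitrary cocycle, and the two odd simple objects have Brauer classes $b$ and $b+\delta$. So the image of $b$ in $H^2/\langle\delta\rangle$ is an invariant. It is additive because $\beta$ is, and it is a complete invariant by Proposition \ref{prop:toric}(3). This identifies the kernel of $a$ with $H^2/\langle\delta\rangle$. In particular,
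\begin{equation}\label{eqn:trivial}
\text{an element of $M_{\TC}$ with an odd invertible object over $\KK$ is the unit.}
\end{equation}

Now take $\C\in M_{\TC}$, and apply the right adjoint of $\otimes:\C\boxtimes\C^{rev}\to\C$ to $\1$. The result is an algebra $A\oplus L$ over $\KK$, where $\overline L$ is the sum of $v\boxtimes v^*$ over the two odd simple objects $v$. So $L$ is an odd $A$-module whose extension of scalars is simple, and hence invertible. By (\ref{eqn:trivial}), $\C\boxdot\C^{rev}$ is the unit. Proposition \ref{prop:toric}(4) then shows that $\C\boxdot\C$ is the unit. Our sequence is therefore one of $\mathbb F_2$-vector spaces, and so it splits.
\end{proof}

\begin{proposition}\label{prop:pointed}
The homomorphism $\lambda:M_{ptd}\to\mu_8(\KK)$ is split surjective. Hence $M_{ptd}\cong\mu_8(\KK)\oplus M_{\TC}$.
\end{proposition}

\begin{proof}
Let $\lambda$ generate $\mu_8(\KK)$, and let $r\in\{2,4,8\}$ be its order. Take $G=\{1,f,v,vf\}$ to be cyclic with $v^2=f$ if $r=8$, and Klein-four otherwise. The values $q(f)=-1$ and $q(v)=q(vf)=\lambda$ define a quadratic form $G\to\KK^\times$. By the Eilenberg--Mac Lane theorem with coefficients in $\KK^\times$, it is realized by a pointed braided category that is split over $\KK$.

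We claim that there is a homomorphism $\beta:G\to\Br(\KK)$ with $\beta(f)=\delta$. This is clear if $G$ is Klein-four. If $r=8$ then $\ii\in\KK$, so the class of each quaternion algebra $(x,y)$ is twice that of the symbol algebra $(x,y)_4$ of degree $4$. By Merkurjev's theorem, $\delta$ is twice some Brauer class, and we take this class to be $\beta(v)$.

Kummer theory gives $H^2(\Gamma;\Hom(G,\Kb^\times))\cong\Hom(G,\Br(\KK))$. Multiply the isomorphisms $\mu_{\sigma,\tau}$ of the split form by a cocycle corresponding to $\beta$. In the resulting form $\C$, the Galois group fixes all simple objects, and their Brauer classes are given by $\beta$. By Example \ref{eg:forms}, $\C$ is an MNE of $\E$.

The power $\C^{\boxdot r}$ lies in $M_{\TC}$. The free module on $v^{\boxtimes r}$ is fixed by $\Gamma$, and it has Brauer class $r\beta(v)=0$. By (\ref{eqn:trivial}), $\C^{\boxdot r}$ is the unit, so $\lambda\mapsto\C$ is a splitting.
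\end{proof}

\begin{lemma}\label{lem:ising}
The category $\E$ has an Ising MNE if and only if $\delta=0$ and $|\mu_{16}(\KK)|=16$. A product of two Ising MNEs is pointed. For an Ising MNE $\I$, the scalar $\lambda(\I\boxdot\I)$ has order $8$.
\end{lemma}

\begin{proof}
The Galois group must fix the unique odd simple object $X$. It therefore fixes the eigenvalue $\zeta$ of $c_{X,X}$ on $\1$, so $\zeta\in\KK$. From $X\otimes f\cong X$ we get $\beta(X)+\delta=\beta(X)$, so $\delta=0$. Conversely, under these conditions the split Ising category is defined over $\KK$ and extends $\E$.

In a product of two Ising extensions, the free module on $X\boxtimes X'$ has a two-dimensional endomorphism algebra. It thus has two distinct simple summands, and the product is pointed. The free module functor is braided, so $\lambda(\I\boxdot\I)$ is an eigenvalue of $c_{X,X}\boxtimes c_{X,X}$. These eigenvalues are $\zeta^2$, $\zeta^{-2}$, and $\zeta^{-6}$, all of which have order $8$.
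\end{proof}

\begin{theorem}\label{thm:main}
Let $\KK$ be a field of characteristic $\neq2$, and let $\delta\in\Br(\KK)[2]$. Put $n=|\mu_{16}(\KK)|$ if $\delta=0$, and $n=|\mu_8(\KK)|$ if $\delta\neq0$. Then
\[\Mext(\sVec_\KK^\delta)\;\cong\;\ZZ/n\ZZ\;\oplus\;\{a\in\KK^\times/\KK^{\times2}:\kappa\cup a=0\}\;\oplus\;\Br(\KK)[2]/\langle\delta\rangle\,.\]
\end{theorem}

\begin{proof}
If $n\neq16$, then $n=|\mu_8(\KK)|$, and all MNEs are pointed by Lemma \ref{lem:ising}. The result follows from Propositions \ref{prop:kernel} and \ref{prop:pointed}.

If $n=16$, choose an Ising MNE $\I$. The group $M_{ptd}$ has exponent $8$, and $\lambda(\I\boxdot\I)$ has order $8$. So $\I$ generates a cyclic group of order $16$ that meets $M_{\TC}$ trivially, and $\I\boxdot\I$ generates $M_{ptd}$ modulo $M_{\TC}$. Multiplication by the invertible element $\I$ carries every Ising MNE into $M_{ptd}$. It follows that $\Mext(\E)=\langle\I\rangle\oplus M_{\TC}$, and Proposition \ref{prop:kernel} completes the proof.
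\end{proof}

\begin{example}
For finite fields and $p$-adic fields we have $H^3=0$, so every square class occurs. For $\RR$, the cohomology ring is $\mathbb F_2[\epsilon]$, with $\kappa=\epsilon^2$ for $\sVec_\RR$ and $\kappa=0$ for $\sVec_\HH$. For a number field, $H^3$ is the direct sum of its localizations at the real places \cite[Chapter VIII]{NSW}. The second summand then consists of the square classes that are positive at every real place where $\delta$ splits. This accounts for Table (\ref{eqn:table}).
\end{example}

\section{Classification of extensions of slightly degenerate categories}

For the rest of the classification, $\KK$ has characteristic zero. Any MNE $\M$ of $\overline\B$ has a \emph{fermion attachment} autoequivalence $\Upsilon$ \cite{ABK,BB,LT}. It is the identity on $\overline\B$, and it sends an odd object $X$ to $X\otimes f$. Its tensorator
\[X\otimes f^{|X|}\otimes Y\otimes f^{|Y|}\to\Upsilon(X\otimes Y)\]
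braids $f^{|X|}$ past $Y$, and then applies $m$ if both objects are odd. For $\TC$, it is isomorphic to the functor $\Upsilon$ of Section \ref{sec:toric}.

We need two known results. Ocneanu rigidity transfers them from $\CC$ to any algebraically closed field of characteristic zero.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{JFR,LKW}; see \cite[Section 3]{JF})} The set $\Mext(\overline\B)$ is a nonempty torsor over $\Mext(\sVec_{\Kb})\cong\ZZ/16\ZZ$.
\item \textup{(\cite{LT}; see also \cite[Section 3]{JF})} Up to isomorphism, the identity of $\overline\B$ has exactly two lifts to $\M$, namely $\id$ and $\Upsilon$. They are distinguished by their restrictions $-\otimes\1$ and $-\otimes f$ to $\M_1$, regarded as left $\overline\B$-module functors.
\end{enumerate}
\end{theorem}

Lifts can be multiplied using $\boxdot$. The criterion in (2), together with the definition of $\chi$, gives
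\begin{equation}\label{eqn:additive}
\Upsilon\boxdot\id\cong\Upsilon\cong\id\boxdot\Upsilon\,,\qquad\chi\boxdot1=\chi=1\boxdot\chi\,.
\end{equation}
Note also that $\Upsilon$ commutes with all lifts up to isomorphism, because it generates a normal subgroup of order two.

\begin{theorem}\label{thm:obstructions}
Let $\KK$ have characteristic zero, and let $\B$ have M\"uger center $\sVec_\KK^\delta$. Put $D=\langle\delta\rangle$ if $|\mu_{16}(\KK)|=16$, and $D=0$ otherwise. There are invariants
\[o_1(\B)\in H^1\big(\KK;\Mext(\sVec_{\Kb})\big),\qquad o_2(\B)\in H^2/D,\qquad o_3(\B)\in H^3/(\kappa\cup H^1),\]
each defined and additive where the previous ones vanish. The category $\B$ has an MNE if and only if all three vanish. In that case $\Mext(\B)$ is a torsor over the group of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
\emph{The first class.} Twisting scalars gives an action of $\Gamma$ on $\Mext(\overline\B)$ that is compatible with $\boxdot$. Let $o_1(\B)$ be the class of this equivariant torsor. It is additive. It vanishes exactly when some class $[\M]$ is fixed, which means that every $T_\sigma$ lifts to $\M$.

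\emph{The second class.} For a fixed class $[\M]$, choose lifts $S_\sigma$, and write $S_\sigma S_\tau\cong\Upsilon^{y(\sigma,\tau)}S_{\sigma\tau}$. Then $y$ is a cocycle, and its class $o_2(\M)\in H^2$ does not depend on the lifts. By (\ref{eqn:additive}), $o_2(\M\boxdot\N)=o_2(\M)+o_2(\N)$.

The other fixed classes are the products $\M\boxdot\C$, where $\C$ is a fixed class in $\Mext(\overline\E)$. If $\C$ is pointed, then $\lambda(\C)\in\KK$, so $\C$ descends by Proposition \ref{prop:pointed}, and $o_2(\C)=0$. Ising classes are fixed exactly when $|\mu_{16}(\KK)|=16$. In that case, take $S_\sigma$ to be the coefficientwise action on the split model. The functors $S_\sigma S_\tau$ and $S_{\sigma\tau}$ are equal, but their identifications with $T_{\sigma\tau}$ differ by $(-1)^{\delta(\sigma,\tau)}$ on $f$. Since $X\otimes X\cong\1\oplus f$, no monoidal automorphism of the identity of $\C$ is $-1$ on $f$. Thus $o_2(\C)=\delta$. The classes $o_2(\M)$ therefore fill out one coset of $D$, and we define $o_2(\B)$ to be this coset.

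\emph{The third class.} Suppose that $o_2(\B)=0$. Choose $\M$ with $o_2(\M)=0$, and a family of lifts $S$ that admits isomorphisms of lifts $\mu_{\sigma,\tau}:S_\sigma S_\tau\to S_{\sigma\tau}$. The two sides of (\ref{eqn:descent}) differ by $\chi^z$ for a $3$-cocycle $z$, and changing $\mu$ changes $z$ by an arbitrary coboundary. So the class $o_3(S):=[z]$ vanishes exactly when $S$ can be completed to a descent datum. By (\ref{eqn:additive}), it is additive under $\boxdot$.

The other possible families on $\M$ are $S\Upsilon^a$, for $a\in H^1$. Under $\M\simeq\M\boxdot\TC$, this family is the product of $S$ with the family (\ref{eqn:datum}). Proposition \ref{prop:toric}(1) gives
\[o_3(S\Upsilon^a)=o_3(S)+\kappa\cup a\,.\]
The other possible choices of $\M$ are $\M\boxdot\C$, where $\C$ is fixed and $o_2(\C)=0$. By the computation of $o_2(\C)$ above and Lemma \ref{lem:ising}, every such $\C$ descends, so it carries a family with $o_3=0$. The classes $o_3(S)$, over all choices, therefore fill out one coset of $\kappa\cup H^1$. We define $o_3(\B)$ to be this coset. It is zero exactly when $\B$ has an MNE.

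\emph{The torsor structure.} Let $\M$ now be an MNE of $\B$ over $\KK$. Consider the $2$-functor $\C\mapsto\overline\M\boxdot\C$, from the $2$-groupoid of MNEs of $\overline\E$ to that of $\overline\B$. By Theorem \ref{thm:known} and (\ref{eqn:additive}), it is bijective on $\pi_0$, $\pi_1$, and $\pi_2$, so it is an equivalence. It is $\Gamma$-equivariant because $\M$ is defined over $\KK$. It therefore induces a bijection on equivalence classes of descent data. This says that $\M\boxdot-:\Mext(\E)\to\Mext(\B)$ is a bijection.
\end{proof}

\begin{corollary}\label{cor:hasse}
Let $\B$ be slightly degenerate over $\QQ$. Suppose that $\delta$ ramifies at no more than one prime $p\equiv1\pmod{16}$, as is the case for $\delta=0$ and $\delta=(-1,-1)$. Then $\B$ has an MNE if and only if it has one over $\RR$ and over every $\QQ_p$.
\end{corollary}

\begin{proof}
The constructions above commute with extension of the ground field. Suppose that all the local MNEs exist. By Chebotarev's theorem, every element of $\Gamma$ has a fixed point in $\Mext(\overline\B)$. Elements that fix $\mu_{16}$ act by translations, so they act trivially. The action thus factors through $\Gal(\QQ(\mu_{16})/\QQ)$. The decomposition group at $2$ surjects onto this group, so there is a class $[\M]$ fixed by all of $\Gamma$.

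The localization of $o_2(\M)$ at each place lies in the local version of $D$, which is nonzero at no more than one place. The Albert--Brauer--Hasse--Noether theorem gives $o_2(\M)=0$. Finally, restriction from $\QQ$ to $\RR$ is bijective on $H^3$ and surjective on $H^1$, so $o_3(\B)$ is detected over $\RR$.
\end{proof}

\section{Classification of obstructions over \texorpdfstring{$\RR$}{R}}

Now let $\KK=\RR$, and write $\B^j$ for the $j$th power of $\B$ under $\boxtimes_\E$. We regard $\overline\B$ as the category of $\CC$-modules in $\B$, so that conjugation is a functor $T$ with $T^2=\id$ strictly. The conjugate of an MNE $\M$ of $\overline\B$ is written $T\M$.

The central charge $\xi$ of a pseudounitary nondegenerate category is multiplicative under $\boxdot$ \cite{DMNO}, and it identifies $\Mext(\sVec_\CC)$ with $\mu_{16}$ \cite{Kit}. So conjugation acts on this group by inversion. It follows that $o_1(\B)\in\ZZ/2\ZZ$, and that $o_1(\B)\neq0$ exactly when $T\M\simeq\M\boxdot\I$ for an Ising category $\I$. The class $o_2(\B)\in\ZZ/2\ZZ$ is nonzero exactly when a lift $S$ of $T$ has $S^2\cong\Upsilon$. The class $o_3(\B)$ lies in the zero group for $\sVec_\RR$, and in $\ZZ/2\ZZ$ for $\sVec_\HH$.

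\subsection{Relations between the obstructions}

We will show that squaring a category moves a nonzero obstruction to the next layer.

\begin{lemma}\label{lem:two}
Suppose that $o_1(\B)=0$ and $o_2(\B)\neq0$. Then $\E=\sVec_\HH$ and $o_3(\B^2)\neq0$.
\end{lemma}

\begin{proof}
Choose $\M$, a lift $S$ that equals $T$ on $\overline\B$, and an isomorphism of lifts $\alpha:S^2\to\Upsilon$. There is an isomorphism $\phi:Tf\to f$, unique up to sign, that is compatible with $m$ in the sense that $m\circ(\phi\otimes\phi)=T(m)$. The scalar $s=\phi\circ T(\phi)$ is $1$ for $\sVec_\RR$ and $-1$ for $\sVec_\HH$.

Let $\Phi$ be any linear or antilinear braided autoequivalence of $\M$, with an isomorphism $\psi:\Phi f\to f$ compatible with $m$. Define $\gamma(\Phi,\psi):\Phi\Upsilon\to\Upsilon\Phi$ to be the identity on even objects, and
\[\Phi(X\otimes f)\cong\Phi X\otimes\Phi f\xrightarrow{\;\id\otimes\psi\;}\Phi X\otimes f\]
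on odd ones. This is monoidal, since the tensorator of $\Upsilon$ is built from the braiding and $m$. The construction respects composition and isomorphism of pairs $(\Phi,\psi)$, and changing the sign of $\psi$ multiplies it by $\chi$. For odd $X$, the tensorator of $\Upsilon$ at $(X,f)$ is $c_{f,f}=-1$. Therefore
\begin{equation}\label{eqn:self}
\gamma(\Upsilon,\id_f)=\chi\,.
\end{equation}

The composite $\omega:=(\alpha S)\circ(S\alpha)^{-1}$ is an isomorphism of lifts $S\Upsilon\to\Upsilon S$. We may therefore choose the sign of $\phi$ so that $\omega=\gamma(S,\phi)$. Then
\[\gamma(S^2,s)=(\omega S)\circ(S\omega)=(\alpha S^2)\circ(S^2\alpha)^{-1}\,.\]
Transporting this along $\alpha$, and using the interchange law, we find
\[\gamma(\Upsilon,s)=(\Upsilon\alpha)\circ(\alpha S^2)\circ(S^2\alpha)^{-1}\circ(\alpha\Upsilon)^{-1}=\id\,.\]
By (\ref{eqn:self}), $s=-1$. This proves the first claim.

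For the second claim, write $S_2$, $\Upsilon_2$, $\alpha_2$, and $\omega_2$ for the induced diagonal data on $\M\boxdot\M$. The real structure on $g\subset\overline A$ is $\phi\boxtimes\phi$, because the counit is defined over $\RR$. The functor $\Upsilon_2$ sends an odd module $N$ to $N\otimes g$. Let $r:\Upsilon_2\to\id$ be the identity on even modules, and let it be
\[r_N=\ii\cdot\mathrm{act}_N:N\otimes g\to N\]
on odd ones. The tensorator of $\Upsilon_2$ contracts two copies of $g$ by $m\boxtimes m$, whereas acting twice contracts them by $-m\boxtimes m$, according to (\ref{eqn:mult}). The factor $\ii^2$ corrects this sign, so $r$ is monoidal.

By the definition of the module structure on $S_2N$, we have $S_2(\mathrm{act}_N)=\mathrm{act}_{S_2N}\circ\omega_2$. Since $S_2$ conjugates $\ii$, this gives $S_2r=\chi\cdot(rS_2)\circ\omega_2$. The isomorphism $\mu:=r\circ\alpha_2:S_2^2\to\id$ thus satisfies
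\[\mu S_2=(rS_2)\circ\omega_2\circ(S_2\alpha_2)=\chi\cdot S_2\mu\,.\]
So $o_3(S_2)$ is the nonzero element of $H^3$. Since $\kappa=0$ for $\sVec_\HH$, we conclude that $o_3(\B^2)\neq0$.
\end{proof}

\begin{lemma}\label{lem:one}
If $o_1(\B)\neq0$, then $o_2(\B^2)\neq0$.
\end{lemma}

\begin{proof}
First consider the transposition of $\I\boxdot\I$, for an Ising category $\I$. The odd simple objects are the two module structures on $X\boxtimes X$. In these, $g$ acts by $\pm t\,(h\boxtimes h)$, where $h:X\otimes f\to X$ is an isomorphism and $t$ is a suitable scalar. By (\ref{eqn:swap}), the transposition exchanges them. It is therefore isomorphic to $\Upsilon$.

Choose an MNE $\M$ of $\overline\B$, so that $T\M\simeq\M\boxdot\I$, and put $\N=\M\boxdot T\M$. The class of $\N$ is fixed by $T$. The transposition $P$ of $\B^2$ is an involution defined over $\RR$, so it commutes with $T$.

Given any MNE $\mathcal L$ of $\overline\B$, we can write $\N\simeq\mathcal L\boxdot\mathcal L\boxdot\C$ for a unique class $\C\in\Mext(\sVec_\CC)$. Transposing the first two factors gives a lift $P_{\mathcal L}$ of $P$ to $\N$, with $P_{\mathcal L}^2\cong\id$. The chosen equivalence is unique up to $\Upsilon$, which is central. So the isomorphism class of $P_{\mathcal L}$ depends only on the class of $\mathcal L$.

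To compare $P_\M$ with $P_{T\M}$, write
\[\N\simeq\M\boxdot\I\boxdot\M\boxdot\I\boxdot\C\,,\]
where $\overline{\B^2}$ embeds through the first and third factors. Then $P_\M$ is the permutation $(13)$, and $P_{T\M}$ is $(13)(24)$. By the first paragraph and (\ref{eqn:additive}), the permutation $(24)$ is isomorphic to $\Upsilon$. Thus $P_{T\M}\cong\Upsilon P_\M$.

For any $\C$, the tautological antilinear equivalence $\M\boxdot\M\boxdot\C\to T\M\boxdot T\M\boxdot T\C$ intertwines the transpositions. It follows that a lift $S$ of $T$ to $\N$ satisfies
\[SP_\M S^{-1}\cong P_{T\M}\cong\Upsilon P_\M\,.\]
On the other hand, exchanging the two factors of $\N=\M\boxdot T\M$ by the tautological antilinear equivalences gives a lift of $TP$ whose square is the identity. As $\Upsilon$ is central of order two, both lifts of $TP$ have this property. Hence $\id\cong(SP_\M)^2\cong\Upsilon S^2$, as required.
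\end{proof}

\subsection{A generator for the obstructions}

The time-reversal symmetry of $SO(3)_3$ was proposed in \cite{FCV}. We need it as an actual descent datum, so we include a construction.

\begin{lemma}\label{lem:generator}
There is a slightly degenerate category $\PP$ over $\RR$ with $o_1(\PP)\neq0$.
\end{lemma}

\begin{proof}
Let $\M$ be the unitary modular category $SU(2)_6$, with simple objects $X_0,\dots,X_6$. Their dimensions satisfy $d_j=d_{6-j}$, $d_2=1+\sqrt2$, and $d_1^2=\frac12d_3^2=2+\sqrt2$. The even part $\D=\langle\1,X_2,X_4,X_6\rangle$ is slightly degenerate, with $f=X_6$. The twists of $X_2$ and $X_4$ are $\ii$ and $-\ii$, and each of these objects has tensor square $\1\oplus X_2\oplus X_4$.

Both $X_2$ and $X_4$ are symmetrically self-dual, and both carry a rotationally invariant Temperley--Lieb trivalent vertex. Each vertex generates a pivotal subcategory that is closed under adjoints, and so has no negligible morphisms. For $X_2$, the additive and idempotent completion of this subcategory is $\D$. By \cite[Theorem A]{MPS}, a trivalent category whose four-point space has dimension at most $3$ is determined by its loop value. So there is a monoidal functor $U:\D\to\D$ with $U(X_2)=X_4$. The fusion rules force $U(X_4)\cong X_2$ and $U(X_6)\cong X_6$, so $U$ is an equivalence.

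Next we find the braidings on $\D$. We have $\Z(\D)\simeq\M\boxdot\M^{rev}$ by \cite{GNN}. Its simple objects are the free modules on $X_j\boxtimes X_k$ with $j\equiv k\pmod2$, except that the one on $X_3\boxtimes X_3$ splits in half. From the dimensions above, the only ones that can lie over $X_2$ are those on $X_2\boxtimes\1$ and $\1\boxtimes X_2$. Since $X_2$ generates $\D$, the only braidings are the given one and its reverse. The twists show that $U$ exchanges the two.

Conjugating the coefficients of Temperley--Lieb diagrams gives an antilinear monoidal involution $T_0$ of $\D$. It fixes objects and reverses the braiding. So $T:=UT_0$ is antilinear and braided. The linear functor $T^2$ fixes $X_2$. It rescales the cap by some $x$, and the vertex $X_2^{\otimes3}\to\1$ by some $y$, and evaluating the theta graph gives $y^2=x^3$. Rescaling $X_2$ by $y/x$ then gives a monoidal isomorphism $T^2\cong\id$. Since $X_2\subset X_2\otimes X_2$, the identity functor has no nontrivial monoidal automorphisms, so (\ref{eqn:descent}) holds automatically. Let $\PP$ be the resulting real form.

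Finally, $\xi(\M)=e^{2\pi\ii\cdot9/32}$, so $\xi(T\M)/\xi(\M)$ is a primitive $16$th root of unity. Thus $T\M$ and $\M$ differ by an Ising category.
\end{proof}

\begin{theorem}\label{thm:real}
Let $\B$ be a slightly degenerate braided fusion category over $\RR$.
\begin{enumerate}
\item If its M\"uger center is $\sVec_\RR$, then $\B$ has exactly four MNEs.
\item For M\"uger center $\sVec_\HH$, there is an additive invariant $\nu(\B)\in\ZZ/8\ZZ$ that takes all eight values. The category $\B$ has exactly four MNEs if $\nu(\B)=0$, and none otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:obstructions}, $\B$ has either four MNEs or none. Lemmas \ref{lem:two} and \ref{lem:one} show that if $o_1(\B)$ or $o_2(\B)$ is nonzero, then $\E=\sVec_\HH$. For $\sVec_\RR$ the class $o_3$ lies in the zero group, so (1) follows.

The same lemmas show that $\PP$ has M\"uger center $\sVec_\HH$, and that $o_1(\PP)$, $o_2(\PP^2)$, and $o_3(\PP^4)$ are all nonzero. Consider the categories $\B\boxtimes_\E\PP^j$ for $j\geq0$. By additivity, $o_1$ vanishes for exactly one class of $j$ modulo $2$. Within that class, $o_2$ vanishes for exactly one class modulo $4$. Within that one, $o_3$ vanishes for exactly one class modulo $8$. Define $\nu(\B)$ to be the negative of this last class.

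Then $\nu(\B)=0$ exactly when $\B$ has an MNE. The invariant $\nu$ is additive, because the categories that have an MNE are closed under $\boxtimes_\E$. Since $\PP^8$ has an MNE, $\nu(\PP)=1$, and so the powers of $\PP$ realize all eight values.
\end{proof}

\section{Higher homotopy groups and open questions}

In the last section of \cite{San}, a conjectural fiber sequence is used to predict the higher homotopy groups of the $2$-groupoid $\underline{\Mext}(\sVec_\RR)$ of MNEs. The model of Section \ref{sec:toric} computes these groups directly, for every form and every field of characteristic $\neq2$.

\begin{proposition}
We have $\pi_2\underline{\Mext}(\sVec_\KK^\delta)\cong\ZZ/2\ZZ$. If $\delta\neq0$, then $\pi_1\cong\KK^\times/\KK^{\times2}$. If $\delta=0$, then $\pi_1$ contains $\KK^\times/\KK^{\times2}$ with index two, and has an additional generator whose square is the class of $-1$.
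\end{proposition}

\begin{proof}
An automorphism of the unit $\TC(0,0)$ is a functor $\Upsilon^t$ with $t\in\{0,1\}$, together with isomorphisms $\chi^{h(\sigma)}:T_\sigma\Upsilon^t\to\Upsilon^tT_\sigma$. As in Proposition \ref{prop:toric}(3), compatibility with $\mu$ says that $dh=t\delta$. The only $2$-morphisms are $1$ and $\chi$, and these preserve $h$. When $\delta=0$, the relation $\sigma(\eta)=\chi^{\epsilon(\sigma)}\eta$ shows that $\Upsilon^2$ is the automorphism $(t,h)=(0,\epsilon)$.
\end{proof}

For $\sVec_\RR$ this gives $\pi_1\cong\ZZ/4\ZZ$ and $\pi_2\cong\ZZ/2\ZZ$, as predicted in \cite{San}. For $\sVec_\HH$, both groups are $\ZZ/2\ZZ$.

Theorem \ref{thm:obstructions} is a complete criterion over any field of characteristic zero, but it is only over $\RR$ that we have determined which obstructions are realized.

\begin{question}
Which values do $o_1$, $o_2$, and $o_3$ take over a general field? In particular, can $o_1$ be nonzero when $\KK$ contains all roots of unity of $2$-power order?
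\end{question}

\begin{question}
Does the local-global principle of Corollary \ref{cor:hasse} fail when $\delta$ ramifies at two primes that are congruent to $1$ modulo $16$?
\end{question}

\end{document}
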